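# Sign of the Kovacs response in the uniformly heated granular gas without the Sonine approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous Kovacs effect of the uniformly heated granular gas has been derived within the first Sonine approximation, in which the hump changes sign at the restitution coefficient $\alpha=1/\sqrt2$. We treat the full Boltzmann–Fokker–Planck equation instead. First, we obtain an exact criterion for short waiting times and jumps of any size. The hump starts with the anomalous sign if the mean energy lost per collision in the steady state exceeds $(1-\alpha^2)T$, and with the normal sign if it is smaller. Second, we prove that the response is anomalous for $0<\alpha\le3/5$ and normal for $3/4\le\alpha<1$. This holds for every isotropic steady state of hard discs or hard spheres. The proof combines an entropy inequality that is sharp at the Maxwellian with two exact moment equations.

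## I. Introduction

A system whose temperature has reached its steady value need not be in its steady state. The Kovacs experiment [1] reveals the difference: after two suitably timed jumps of the control parameter, the observable leaves its steady value and traces out a hump. In linear response, a relaxation function made of exponentials with positive weights always gives the same, *normal*, sign [2].

The granular gas heated by white noise [3] behaves differently. Prados and Trizac [4] found that its hump is reversed, or *anomalous*, for $\alpha<1/\sqrt2$. Sánchez-Rey and Prados [5] showed that the reversal persists in linear response, and traced it to the negative weight of the second of two relaxation modes. Later developments are reviewed in Ref. [6], and a negative-weight mechanism has recently been studied for Langevin equations with memory [7].

These granular results agree well with simulations. Analytically, they rest on the first Sonine approximation, which is still the working tool for this system [8]. It keeps only the temperature and the excess kurtosis, and comes with no error bound. The overpopulated velocity tails spoil the Sonine expansion [9,10], while the hump is a small effect caused entirely by non-Gaussianity. The rigorous theory provides steady states for all $0<\alpha<1$ [10], and their uniqueness and stability near the elastic limit [11]. To our knowledge, it has not determined the sign of the hump.

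In this work we determine that sign at the onset of the hump, for short waiting times, with no closure assumption. We start from the entropy balance of Refs. [10,11] and modify it so that it becomes an equality for the Maxwellian. It then shows that a steady state with the wrong sign would be extremely close to a Maxwellian, too close to satisfy the moment equations.

The paper is arranged as follows. Section II introduces the kinetic equation. Section III derives the criterion and states the main result. Section IV collects exact steady-state relations, and Sec. V bounds their terms by the Fisher information. The proof is completed in Sec. VI, and Sec. VII discusses its scope. All decimals are evaluations of explicit elementary expressions; no simulation is used.

## II. Evolution equations

Consider smooth hard particles of unit mass in dimension $d$, driven by white noise of amplitude $\xi$. We write
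$$D=\frac{\xi^2}{2},\qquad \epsilon=1-\alpha^2,\qquad \beta=\frac{1+\alpha}{2},\qquad a=1-\beta .$$
In suitable time units, the kinetic equation states that, for any test function $\chi$,
$$\frac{d}{dt}\int\chi f=\big\langle|X|\,[\chi(\mathbf v-\beta X\mathbf n)-\chi(\mathbf v)]\big\rangle+D\int f\nabla^2\chi .\tag{1}$$
Here $X=(\mathbf v-\mathbf v_*)\cdot\mathbf n$. In the average, $\mathbf v$ and $\mathbf v_*$ are drawn independently from $f$, and $\mathbf n$ is uniform on the unit sphere.

The reduced moments
$$M_q=\frac{\sqrt\pi\,\langle|X|^q\rangle}{(4T)^{q/2}\,\Gamma\big(\frac{q+1}{2}\big)}$$
equal unity for a Maxwellian at the granular temperature $T$. Taking $\chi=v^2$ gives
$$\dot T=2D-\zeta_0T^{3/2}M_3,\qquad \zeta_0=\frac{2\epsilon}{d\sqrt\pi}.\tag{2}$$

For every $0<\alpha<1$ there are steady states $F$ that are smooth, decay rapidly with all their derivatives, and are bounded below by a stretched exponential [10]. Solutions starting from them are unique and have finite moments of all orders [10]. Below, *steady state* means any isotropic state of this class; we do not need it to be unique. Rescaling velocities turns it into a steady state for any other driving, with $T\propto D^{2/3}$ and the same $M_q$.

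## III. Response to jumps in the driving

### A. Direct relaxation

Let the gas be steady at driving $D_0$ and temperature $T_0$, and let the driving jump to $D_1>0$ at $t=0$. Put $\theta=T/T_0$, $\tau=\zeta_0\sqrt{T_0}\,t/2$ and $\nu=1-D_1/D_0$. From now on, $M_q$ without an argument denotes the steady value, and
$$\Delta=M_3-M_1 .$$

Just after the jump, $\partial_tf=(D_1-D_0)\nabla^2F$. Since $\nabla^2|X|^3=6|X|$, Eqs. (1) and (2) give
$$\theta'(0)=-2\nu M_3,\qquad \frac{dM_3(\tau)}{d\tau}\Big|_{0}=3\nu M_3\Delta,\qquad \theta''(0)=6\nu M_1M_3 .\tag{3}$$
For a small jump, the steady value of $\theta$ drops by $2\nu/3$. The normalised linear relaxation function therefore satisfies
$$\phi'(0)=-3M_3,\qquad \phi''(0)-\phi'(0)^2=-9M_3\Delta .\tag{4}$$

### B. Kovacs-like experiment

At the waiting time $\tau_w$, the driving is switched to the value whose steady temperature is the current one. By Eqs. (2) and (3),
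$$\theta'(\tau_w^+)=2\theta^{3/2}[M_3-M_3(\tau_w)]=-6\nu M_3\Delta\,\tau_w+o(\tau_w).\tag{5}$$
This does not require $\nu$ to be small. The normal response has the sign of $\nu$. Hence, for all sufficiently short waiting times, the hump starts anomalous if $\Delta>0$ and normal if $\Delta<0$.

A collision dissipates an energy $\epsilon X^2/4$ and occurs at a rate proportional to $|X|$. The mean loss per collision is thus $(1-\alpha^2)TM_3/M_1$, which gives the criterion stated in the abstract.

In the first Sonine approximation $\Delta\simeq a_2/4$, where $a_2$ is the excess kurtosis, and the threshold of Refs. [4,5] is recovered. Our main result needs no such approximation.

**Theorem.** *Let $d=2$ or $3$. In every steady state,*
$$\Delta>0\quad\text{if }0<\alpha\le\tfrac35,\qquad\qquad \Delta<0\quad\text{if }\tfrac34\le\alpha<1 .$$

## IV. Exact relations in the steady state

### A. Pair averages

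Set $T=1$. Let $p(x)$ be the density of one velocity component, with moments $\mu_q=\langle|x|^q\rangle$. Let $G$ be the standard Gaussian and $h=p-G$. The Fourier transform of $h$ satisfies $\hat h(k)=O(k^4)$.

The *symbol* of a kernel $K(|\mathbf v|,|\mathbf v_*|)$ is its average over two Maxwellians with temperatures $T_1$ and $T_2$. By uniqueness of the Laplace transform, the symbol determines the kernel. Identities between symbols are therefore exact identities between averages in any isotropic state.

We write $[\Theta]$ for the steady average of the kernel with symbol $\Theta$, and define
$$u=\frac{T_1+T_2}{2},\qquad \delta=u-1,\qquad r=\frac{T_1-T_2}{2u}.$$
Then $[u^{q/2}]=M_q$, $[\delta]=0$ and $\Delta=[u^{1/2}\delta]$. We also put $V_1=[u^{3/2}\delta]$ and $V_2=[u^{3/2}\delta^2]$.

Inserting $p=G+h$ splits an average into constant, linear and quadratic parts:
$$[\Theta(u)]=\Theta(1)+L[\Theta]+Q[\Theta],$$
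$$L[\Theta]=2\int b_\Theta h\,dx,\qquad Q[\Theta]=\frac1{\sqrt\pi}\int_0^\infty\Omega_\Theta\,\hat h^2dk .$$
Here $b_\Theta(x)$ is the even function whose average over a Gaussian of variance $T_1$ is $\Theta\big((1+T_1)/2\big)$.

For $\Theta=u^{q/2}$ with $q>0$, the function $b_q$ is proportional to the convolution of $|x|^q$ with $G$. For $x>0$ and odd $q$, it exceeds the polynomial $\bar b_q$ obtained by dropping the modulus:

| $q$ | $\Omega$ | $\bar b_q/\sqrt\pi$ |
|---|---|---|
| 1 | $-k^{-2}$ | $x/2$ |
| 3 | $\frac32k^{-4}$ | $(x^3+3x)/8$ |
| 5 | $-\frac{15}4k^{-6}$ | $(x^5+10x^3+15x)/64$ |
| 7 | $\frac{105}8k^{-8}$ | $(x^7+21x^5+105x^3+105x)/768$ |

We also have $b_{-1}=\sqrt2\,e^{-x^2/2}$.

A factor $T_1$ in a symbol replaces $p$ by its zero-bias transform [12],
$$p^*(x)=\int_{|x|}^\infty y\,p(y)\,dy ,$$
because $p^*=T_1p$ for a Gaussian of variance $T_1$. The Fourier transform of $p^*-p$ is $-\Xi/k$, where $\Xi=\hat h'+k\hat h$. Hence
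$$J\equiv-[u^{1/2}(T_1-1)(T_2-1)]=\frac1{\sqrt\pi}\int_0^\infty\frac{\Xi^2}{k^4}dk,$$
$$J_3\equiv[u^{3/2}(T_1-1)(T_2-1)]=\frac3{2\sqrt\pi}\int_0^\infty\frac{\Xi^2}{k^6}dk .$$

### B. Fourth and sixth moments

For two Maxwellians, $\mathbf v\cdot\mathbf n$ equals $T_1X/2u$ plus an independent Gaussian variable. With $\chi=e^{\mathbf k\cdot\mathbf v}$, the collision term of Eq. (1) therefore has the symbol
$$2\sqrt{u/\pi}\;e^{T_1k^2/2}\,\Big\langle e^{-Ps}\big\{\Phi((P+R)s)-\Phi(Ps)\big\}\Big\rangle_{\mathbf n}.$$
Here $s=(\mathbf k\cdot\mathbf n)^2/2$, $P=u(1+r)^2/2$, $R=-2\beta u(a+r)$, and
$$\Phi(z)={}_1F_1(1;\tfrac12;z)=1+2z+\tfrac43z^2+\tfrac8{15}z^3+\cdots .$$

Let $m_2=\mu_4/3$ and $m_3=\mu_6/15$. Expanding in $\mathbf k$, the collisional rates of change of $m_2$ and $m_3$ have symbols $2\sqrt{u/\pi}/d$ times, respectively,
$$4T_1R+\frac{4R(P+2R)}{d+2},\qquad 6T_1^2R+\frac{12T_1R(P+2R)}{d+2}+\frac{6R(8R^2+4PR-P^2)}{(d+2)(d+4)} .$$
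The driving adds $4D$ and $6Dm_2$, where $D=\zeta_0M_3/2$. Terms odd in $r$ average to zero, so
$$(2a-\gamma)M_5+C[u^{5/2}r^2]=2aM_3,$$
$$C_0M_7+C_2[u^{7/2}r^2]+C_4[u^{7/2}r^4]=\tfrac32a\,m_2M_3 .$$
With $n_d=(d+2)(d+4)$, the coefficients are
$$\gamma=\frac{a(2\epsilon-1)}{d+2},\qquad C=2+\frac{9a-6}{d+2},\qquad C_4=\frac3{2(d+2)}-\frac{15(4-3a)}{8n_d},$$
$$C_0=\frac{3a}2-\gamma_3,\qquad \gamma_3=\frac{3\gamma}2-\frac{3a(8\epsilon^2-4\epsilon-1)}{8n_d},$$
$$C_2=3+\frac{3a}2+\frac{3(16a^2-5a-5)}{2(d+2)}+\frac{15(40a^3-72a^2+33a-2)}{4n_d}.$$
As a check, linearising the first equation in $a_2$ reproduces the steady excess kurtosis used in Ref. [5].

Since $u^2r^2=\delta^2-(T_1-1)(T_2-1)$, the two equations become
$$V_1=gM_3+\kappa(\Delta-J),\tag{6}$$
$$V_2+c_4[u^{7/2}r^4]=g_3M_3-2c_0V_1+c_m(m_2-1)M_3+(1-c_0)J_3 .\tag{7}$$
We have defined
$$(g,\kappa)=\frac{(\gamma,C)}{2a+C-\gamma},\qquad (g_3,c_0,c_4,c_m)=\frac{(\gamma_3,C_0,C_4,3a/2)}{C_0+C_2}.$$

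The remaining average is
$$[u^{7/2}r^4]=M_7-4M_5+2M_3-2J_3+2\sqrt\pi\int(p^{**})^2dx .$$
Apart from $-2J_3$, each term has a non-negative quadratic part in $h$. Dropping these parts gives
$$[u^{7/2}r^4]\ge L[u^{-1/2}\delta^4]-2J_3 .\tag{8}$$

### C. Entropy inequality

The Fisher information per component, relative to the Maxwellian, is
$$j=\frac1d\int F\,|\nabla\ln F+\mathbf v|^2=\frac1d\int\frac{|\nabla F|^2}{F}-1 .$$
Taking $\chi=\ln F$ in Eq. (1) gives
$$dD(1+j)=\tfrac12\Big\langle|X|\ln\frac{F'F_*'}{FF_*}\Big\rangle ,$$
where primes denote post-collisional velocities. The collision map sends $X$ to $-\alpha X$ and has Jacobian $\alpha$. Applying $\ln z\le z-1$ gives the known estimate [10,11]
$$M_3(1+j)\le M_1/\alpha^2.\tag{9}$$

We instead apply $\ln z\le z-1$ to $z=e^{-\epsilon X^2/4}F'F_*'/(FF_*)$, which is identically one for the Maxwellian. Changing variables,
$$dD(1+j)\le\frac\epsilon8\langle|X|^3\rangle+\frac12\Big\langle|X|\big(\alpha^{-2}e^{-\epsilon X^2/4\alpha^2}-1\big)\Big\rangle .$$
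The first term on the right equals $dD$. The kernel $\frac{\sqrt\pi}{2}|X|\alpha^{-2}e^{-\epsilon X^2/4\alpha^2}$ has symbol $\sqrt u/(1+\epsilon\delta)$. Therefore
$$M_3\,j\le[\Theta_E],\qquad \Theta_E=-\frac{\sqrt u\,\delta}{1+\epsilon\delta}.\tag{10}$$

Up to a multiple of $\delta$, which averages to zero, $\Theta_E$ agrees with $(1-2\alpha^2)\sqrt u\,\delta$ through second order in $\delta$. This suggests that $(1-2\alpha^2)\Delta$ is positive. The rest of the proof controls the higher orders.

## V. Distance to the Maxwellian

### A. Linear terms

Let $\Theta=\sum_nt_n\delta^n$, with $t_2=0$ in all our applications. In terms of Hermite polynomials,
$$\tilde b\equiv b_\Theta-t_0-\frac{t_1}{2}(x^2-1)=\sum_{n\ge2}\frac{t_n\,\mathrm{He}_{2n}(x)}{2^n(2n-1)!!}.$$
We claim that, if $\tilde b\le A+Bx^2$ with $A,B\ge0$, then
$$L[\Theta]\le\rho\sqrt j+\Big(\frac A4+\frac{5B}2\Big)j,\qquad \rho^2=\sum_{n\ge2}\frac{((n-1)!)^2}{(2n-1)!}\,t_n^2 .\tag{11}$$

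To prove this, work in $L^2(G)$ and write $\sqrt{p/G}=\eta_0+\eta$. Here $0<\eta_0\le1$ and $\eta=\sum_{n\ge1}\eta_n\mathrm{He}_{2n}/\sqrt{(2n)!}$. Passing to a marginal does not increase the Fisher information per component, so
$$4\|\eta'\|^2=8\sum_nn\eta_n^2\le j .$$
Now $L=4\eta_0(\tilde b,\eta)+2(\tilde b,\eta^2)$. The Cauchy–Schwarz inequality bounds the first term by $\rho\sqrt j$. For the second, use $\|\eta\|^2\le j/8$ and
$$\|x\eta\|^2\le4\|\eta'\|^2+2\|\eta\|^2\le 5j/4,$$
which follows from an integration by parts. This proves Eq. (11).

The inequality $|\mathrm{He}_n(x)|\le\sqrt{n!}\,e^{x^2/4}$ [13] gives $|\tilde b|\le Se^{x^2/4}$. With $t_*=\sup_{n\ge6}|t_n|$, we may take
$$\begin{aligned}\rho^2&\le t_3^2/30+t_4^2/140+t_5^2/630+0.00047\,t_*^2,\\ S&=0.2237|t_3|+0.1196|t_4|+0.0631|t_5|+0.0682\,t_* .\end{aligned}\tag{12}$$

### B. Quadratic terms

**Moments.** The kernel $|x-y|^3$ is positive semidefinite on measures with zero mass and zero mean. Apply this to $p$ minus the symmetric law on $\{\pm1\}$:
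$$\langle|X|^3\rangle\ge\big\langle|x-1|^3+|x+1|^3\big\rangle-4 .$$
The function being averaged is at least $2+6x^2$, and also at least $2|x|^3+6|x|$.

If $U$ is the distribution function of $p$, then $\langle|X|\rangle=2\langle x(2U(x)-1)\rangle\le2/\sqrt3$. Altogether,
$$M_3\ge\frac{\sqrt\pi}2>0.886,\qquad 3\mu_1+\mu_3\le2+\frac{4M_3}{\sqrt\pi},\qquad M_1\le\sqrt{\frac\pi3}<1.024 .\tag{13}$$

**Fourier estimates.** Integration by parts and Hardy's inequality give
$$\int_0^\infty\frac{\Xi^2}{k^2}dk\ge\int_0^\infty\Big(1+\frac1{k^2}+\frac9{4k^4}\Big)\hat h^2dk,$$
$$\sqrt\pi\,J\ge\int_0^\infty\Big(\frac1{k^2}+\frac3{k^4}+\frac{25}{4k^6}\Big)\hat h^2dk .\tag{14}$$

For upper bounds we use the integration by parts familiar from Stein's method. Let $F_2(v)$ be the two-dimensional marginal of $F$, and put $\psi=\partial_v\ln F_2+v$. Then
$$\langle\psi^2\rangle\le2j,\qquad \langle\psi v\rangle=0,\qquad \Xi=-\langle\psi\,\mathcal J_1(kv)\rangle ,$$
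where $\mathcal J_1$ is the Bessel function. Projecting out $v$ and applying Cauchy–Schwarz,
$$\Xi^2\le j\,\big(2\langle\mathcal J_1(kv)^2\rangle-\hat p'(k)^2\big).$$
Since $\int_0^\infty\mathcal J_1(z)^2z^{-2}dz=4/(3\pi)$ and $\langle v\rangle=\pi\mu_1/2$,
$$\int_0^\infty\frac{\Xi^2}{k^2}dk\le j\Big(\frac43\mu_1-\pi\int(p^*)^2dx\Big).$$

The density $p^*$ has mean modulus $\mu_3/2$. Let $\Lambda$ be the triangular density with the same mean modulus. Then
$$\int(p^*)^2\ge2\int p^*\Lambda-\int\Lambda^2\ge\frac4{9\mu_3}.$$
Using $\mu_3+\pi/\mu_3\ge2\sqrt\pi$ and Eq. (13), we obtain
$$Q_0\equiv\frac1{\sqrt\pi}\int_0^\infty\Omega_0\hat h^2dk\le(1.132M_3-0.774)\,j,\qquad \Omega_0=2+\frac2{k^2}+\frac9{2k^4}.\tag{15}$$

The same argument in one dimension gives $\Xi^2\le j\langle(\sin kx-cx)^2\rangle$ for any $c$. For $J$ we choose $c=\sin(k\ell)/\ell$ with $\ell=1/\mu_1$, and for $J_3$ we choose $c=k$. The required integrals are
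$$\int_0^\infty\Big(\frac{\sin kx}x-\frac{\sin k\ell}\ell\Big)^2\frac{dk}{k^4}=\frac\pi6\,\frac{(|x|-\ell)^2}{\max(|x|,\ell)},\qquad \int_0^\infty\frac{(\sin z-z)^2}{z^6}dz=\frac\pi{40}.$$
With $3\mu_1+1/\mu_1\ge2\sqrt3$ and Eq. (13), they yield
$$J\le\frac{\sqrt\pi}6\Big(\mu_3-\frac1{\mu_1}\Big)j\le\Big(\frac23M_3-0.432\Big)j,\qquad J_3\le\frac{3\sqrt\pi}{80}\mu_5\,j .\tag{16}$$

**The entropy kernel.** Its Fourier weight is
$$\Omega_E=\frac{2w(z)}{\epsilon^2}+\frac1{\epsilon k^2},\qquad z=\frac{\alpha k}{\sqrt\epsilon},\qquad w(z)=1-2z\mathcal D(z),$$
where $\mathcal D$ is Dawson's integral. By Jensen's inequality,
$$\mathcal D(z)=z\int_0^1e^{-z^2(1-s^2)}ds\ge ze^{-2z^2/3}.$$
Hence $w\le1-z^2$ for $z\le1$.

Moreover, $w\le(1-z^2)/(2z^4)$ for all $z$. Indeed, the function
$$e^{z^2}\Big(\mathcal D-\frac1{2z}-\frac1{4z^3}+\frac1{4z^5}\Big)$$
has derivative $\frac54e^{z^2}(z^{-4}-z^{-6})$, and it is positive at its minimum $z=1$. It follows that
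$$\Omega_E\le\frac1{\alpha^4k^4}-\frac1{\alpha^2k^2},\qquad\text{and}\qquad \Omega_E\le\Omega_0\ \text{ if }\epsilon\ge\tfrac12 .\tag{17}$$
For the second bound, note that $w/\epsilon^2>1$ requires $k^2<\epsilon(1+\epsilon)$. In that range $\epsilon^{-2}-1\le9/(4k^4)$, because $(1-\epsilon^2)(1+\epsilon)^2\le27/16$.

## VI. Sign of the Kovacs response

### A. Large inelasticity

Let $\alpha\le3/5$, so that $\epsilon\ge0.64$ and $0.2\le a\le0.5$. Suppose that $\Delta\le0$. By Eq. (13), $0.886<M_3<1.024$.

**Step 1: the entropy inequality makes $j$ small.** Put $\Theta=\Theta_E-(2\epsilon-1)\sqrt u\,\delta$. Then $M_3j\le[\Theta]$ by Eq. (10), and $Q[\Theta]\le Q_0$ by Eq. (17). Equations (11) and (15) give
$$\sqrt j\le\frac{\rho}{0.6388-A/4-5B/2},\tag{18}$$
provided the denominator is positive.

The Taylor coefficients are $t_2=0$ and
$$t_3=\epsilon\big(\tfrac34-\epsilon\big),\qquad t_4=\epsilon\big(\epsilon^2-\tfrac\epsilon2-\tfrac14\big),\qquad t_5=\epsilon\big(\tfrac9{64}+\tfrac\epsilon8+\tfrac{\epsilon^2}2-\epsilon^3\big).$$
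Each is monotonic on $[0.64,1]$.

In general, $|t_{n+1}|=|q_n-(2\epsilon-1)s_n|$, where $s_n=\big|\binom{1/2}{n}\big|$, $q_0=1$ and $q_n=\epsilon q_{n-1}-s_n$. We have $-0.094\le q_4\le0.274$, $\sum_{n\ge5}s_n=35/128$ and $s_n\le\sum_{m>n}s_m$. Hence $t_*\le3/8$. Equation (12) then gives the values of $\rho$ and $S$ in the table below.

To find $A$ and $B$, we use $\tilde b\le Se^{x^2/4}$ for small $x$ and a polynomial bound for large $x$. Explicitly,
$$\tilde b=\frac{b_\epsilon^{\rm s}}\epsilon-\Big(\frac1\epsilon+1-2\epsilon\Big)b_1-(2\epsilon-1)b_3+\epsilon(x^2-1),$$
where $b^{\rm s}_\epsilon$ corresponds to the symbol $\sqrt u/(1+\epsilon\delta)$.

To bound $b^{\rm s}_\epsilon$, complete the square in its Gaussian convolution and use
$$\int|m+y|\,G(y)\,dy\le\sqrt{2/\pi}\,(1+m^2/2).$$
With $\vartheta=2\alpha^2/(1+\alpha^2)$, this gives $\tilde b\le E+H$ for $x>0$, where
$$E=\frac{\sqrt2}{1-\alpha^4}\Big(1+\frac{\vartheta x^2}2\Big)e^{-(1-\vartheta)x^2/2},$$
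$$H=\epsilon(x^2-1)-\frac{\sqrt\pi}8\Big\{(2\epsilon-1)x^3+\Big(\frac4\epsilon+1-2\epsilon\Big)x\Big\}.$$
The function $E$ increases with $\alpha$, and decreases with $x$ for $x\ge2.4$.

- For $\alpha\le0.5$ we split at $x=2.4$. Beyond that point, $E\le0.20$ if $\alpha\le0.3$, and $E\le0.58$ if $\alpha\le0.5$. Replacing $1/\epsilon$ by $2-\epsilon$ increases $H$ and makes it linear in $\epsilon$. The resulting cubics for $\epsilon=1$ and $\epsilon=3/4$ have maxima below $0.139$ and $0.218$, at $x\simeq2.63$ and $x\simeq3.70$. Thus $H\le0.22$.

- For $0.5\le\alpha\le0.6$ we split at $x=3$. Beyond that point, $E\le0.67$. The arithmetic–geometric mean inequality gives
$$H\le\Big\{\epsilon-\frac{\sqrt\pi}4\sqrt{8-4/\epsilon-(2\epsilon-1)^2}\Big\}x^2-\epsilon\le0.068x^2-0.64 .$$
The expression in braces is convex in $\epsilon$, so it is enough to check the two endpoints.

These estimates and Eq. (18) give the following bounds.

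| range of $\alpha$ | $\rho\le$ | $S\le$ | $A$ | $B$ | $\sqrt j\le$ |
|---|---|---|---|---|---|
| $(0,0.3]$ | 0.0518 | 0.127 | 0.54 | 0 | 0.103 |
| $[0.3,0.5]$ | 0.0296 | 0.077 | 0.80 | 0 | 0.068 |
| $[0.5,0.6]$ | 0.0180 | 0.061 | 0.061 | 0.068 | 0.040 |

**Step 2: the moment equations forbid such a small $j$.** For $0.2\le a\le0.5$ and $d=2,3$, the polynomials of Sec. IV B satisfy $0\le\gamma_3\le1.57\gamma$ and
$$\max\big\{6a,\ 15C_4,\ \tfrac54(2a+C-\gamma)\big\}\le C_0+C_2\le11.1a .$$
Together with the definitions of $g$ and $\kappa$, this gives
$$0.135\le c_m\le\tfrac14,\quad 0.73c_m\le c_0\le c_m,\quad c_4\le\tfrac1{15},\quad g_3\le1.26g,\quad 0<g\le\tfrac1{20},\quad \kappa\le\tfrac34 .$$

Equation (6) now implies $M_5\le1.05M_3$. For $y\ge z\ge0$ we have
$$\tfrac12\{(y+z)^5+(y-z)^5\}=y^5+z^5+7y^2z^2(y+z)+z^2(y-z)^2(3y-z).$$
Hence $\langle|X|^5\rangle\ge2\mu_5+14\mu_3\ge2\mu_5+14$, and so $\mu_5\le12.13M_3$. Equation (16) becomes
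$$J\le0.245M_3\,j,\qquad J_3\le0.81M_3\,j .\tag{19}$$

We combine Eqs. (6) and (7) by means of the symbol
$$Z=Z_1+k_2Z_2-k_3u^{-1/2}\delta^4,\qquad k_2=\tfrac37c_mM_3\le0.11,\qquad k_3=\tfrac37c_4\le\tfrac1{35},$$
$$Z_1=u^{3/2}\delta-\tfrac37u^{3/2}\delta^2-\tfrac{15}7u^{1/2}\delta,\qquad Z_2=2\delta^2-2u^{1/2}\delta-\tfrac23u^{3/2}\delta .$$
It is chosen so that $t_2=t_3=0$.

The signs of the weights $\Omega$ show that
$$L[u^{3/2}\delta]\ge V_1,\qquad L[u^{3/2}\delta^2]\le V_2,\qquad L[u^{1/2}\delta]\le\Delta .$$
Also $L[2\delta^2]=m_2-1$. Equations (7) and (8) therefore give
$$L[Z]\ge\lambda V_1-\big(\tfrac{15}7+2k_2\big)\Delta-\tfrac37g_3M_3-\tfrac37(1-c_0+2c_4)J_3 ,$$
where $\lambda=1+\frac67c_0-\frac23k_2$ lies in $[1.044,1.16]$.

After inserting Eq. (6), the coefficient of $\Delta$ is negative, so that term can be dropped. Using Eq. (19),
$$L[Z]\ge M_3\big(g/2-0.575\,j\big).\tag{20}$$

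For an upper bound, the binomial series give
$$|t_4|=\tfrac5{14}+k_3+\tfrac{k_2}{12}\le0.395,\qquad t_5=\tfrac{15}{112}+\tfrac{k_3}2+\tfrac{k_2}{16}\le0.156,$$
$$t_*\le\tfrac9{112}+\tfrac{3k_3}8+\tfrac{3k_2}{64}\le0.097 .$$
Thus $\rho\le0.0341$ and $S\le0.0638$, so $\tilde b\le0.83$ for $0\le x\le3.2$.

For $x\ge3.2$, only $b_1$ and $b_5$ enter $\tilde b$ with positive coefficients, which are at most $2.5$. Each exceeds its polynomial part by less than $0.001$. Hence
$$\tilde b\le\Pi_1+k_2\Pi_2-k_3\Pi_3+0.01,$$
where
$$\Pi_1=\tfrac{\sqrt\pi}{1792}(-x^7+31x^5-385x^3+195x)+\tfrac47(x^2-1),$$
$$\Pi_2=\tfrac16(x^4+2x^2-5)-\tfrac{\sqrt\pi}{96}(x^5+26x^3-33x),$$
$$\Pi_3=\tfrac{\sqrt\pi}{768}\,x\,(x^6-27x^4+201x^2-423).$$

On $x\ge3.2$, both $\Pi_1$ and $\Pi_2$ are concave, with maxima in $[3.6,3.7]$ and $[3.5,3.6]$ respectively. We have
$$\Pi_1(3.6)\simeq0.551,\quad \Pi_1'(3.6)\simeq0.18,\quad \Pi_2(3.5)\simeq0.114,\quad \Pi_2'(3.5)\simeq0.03 .$$
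Hence $\Pi_1<0.6$ and $\Pi_2<0.2$. The cubic in $x^2$ appearing in $\Pi_3$ is at least $-177$ on this range, and it is positive for $x^2\ge17$. Hence $\Pi_3>-1.7$.

We may therefore take $A=0.83$ and $B=0$ in Eq. (11). Comparing with Eq. (20) and using $M_3>0.886$,
$$g/2\le0.04\sqrt j+0.81\,j .\tag{21}$$

On the other hand,
$$g=\frac{a(2\epsilon-1)}{2d-2+(2d+13)a-a(2\epsilon-1)}\tag{22}$$
decreases with both $\alpha$ and $d$ in the present range. The two sides of Eq. (21) compare as follows.

| range of $\alpha$ | left side at least | right side at most |
|---|---|---|
| $(0,0.3]$ | 0.0138 | 0.0128 |
| $[0.3,0.5]$ | 0.0072 | 0.0065 |
| $[0.5,0.6]$ | 0.0036 | 0.0029 |

Equation (21) fails in each range. Therefore $\Delta>0$.

### B. Small inelasticity

Let $\alpha\ge3/4$, so that $\epsilon\le7/16$ and $a\le1/8$. Now $g<0$ and $3/4\le\kappa<1$. By Eqs. (9) and (13), $0.886<M_3<1.83$. Suppose that $\Delta\ge0$.

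Define
$$\Theta=\Theta_E+(1+\epsilon)u^{1/2}\delta-\epsilon u^{3/2}\delta=-\epsilon^2\frac{\sqrt u\,\delta^3}{1+\epsilon\delta}.$$
Equations (6) and (10) give
$$M_3j+\epsilon|g|M_3\le L[\Theta]+Q[\Theta]-\epsilon\kappa J .\tag{23}$$

By Eqs. (14) and (17), $Q[\Theta]-\epsilon\kappa J$ is bounded by the quadratic form with weight
$$\Big(\alpha^{-4}+\frac32+\frac{3\epsilon}4\Big)k^{-4}-\frac{15\epsilon}{16}k^{-6}.$$
The coefficient of $k^{-4}$ is below $9/2$ for $\epsilon\le0.35$, and below $5$ throughout. For $\epsilon>0.35$, the excess is covered by $2k^{-2}+\frac{15}{16}\epsilon k^{-6}$. Hence $Q[\Theta]-\epsilon\kappa J\le Q_0$.

For the linear term, $t_0=t_1=t_2=0$ and $|t_{n+3}|=\epsilon^2|q_n|$, with $q_n$ as in Step 1. Since $q_0=1$ and $|q_n|\le1/2$ for $n\ge1$, we get $\rho^2\le0.0357\epsilon^4$.

It remains to bound $\tilde b$. Apply Taylor's formula in $\epsilon$ to the kernel of $\sqrt u/(1+\epsilon\delta)$, and convolve with $G$:
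$$\tilde b(x)=\epsilon^2\sqrt\pi\int_0^1\frac{3(1-s)^2ds}{(1-s\epsilon)^3}\int_0^\infty e^{-s\epsilon y}\mathcal L_3(y)\,\{G(x-X)+G(x+X)\}\,dy .$$
Here $X=2\sqrt{(1-s\epsilon)y}$, and $\mathcal L_3$ is the Laguerre polynomial.

The polynomial $\mathcal L_3$ is positive on only two intervals.

- On $0<y<0.416$, its integral is below $0.192$ and the Gaussian factor is below $0.8$.
- On $2.294<y<6.290$, its integral is below $6.87$. There $X>2.27$, so the Gaussian factor is below $0.401$.

For $0\le z\le7/16$,
$$(1-z)^{-3}\le1+3z+17.3z^2,\qquad (1-z)^{-3}e^{-2.29z}\le1+0.71z+3.94z^2 .$$
Both left sides have non-negative Taylor coefficients, so it suffices to check $z=7/16$. The weight $3(1-s)^2$ has first and second moments $1/4$ and $1/10$. Consequently
$$\tilde b\le\epsilon^2\sqrt\pi\,(0.8\times0.192\times1.66+0.401\times6.87\times1.154)<6.1\epsilon^2 .$$
Thus $B=0$ and $A/4\le0.292$. Equations (11), (15) and (23) now imply
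$$(0.482-0.132M_3)\,j-\rho\sqrt j+\epsilon|g|M_3\le0 .\tag{24}$$

In the allowed range of $M_3$, we have $M_3(0.482-0.132M_3)\ge0.32$. By Eq. (22), $|g|/\epsilon^3$ decreases with both $\epsilon$ and $d$, and it exceeds $0.029$ at $\epsilon=7/16$, $d=3$. The discriminant of the quadratic in $\sqrt j$ is therefore at most
$$(0.0357-4\times0.32\times0.029)\,\epsilon^4<0 .$$
So Eq. (24) is impossible, and $\Delta<0$. This completes the proof of the theorem. $\square$

## VII. Discussion

We have shown that the reversal of the Kovacs response is a property of the Boltzmann–Fokker–Planck equation itself. For discs and spheres, and for an intermediate jump of any size, the hump following a sufficiently short waiting time starts anomalous if $\alpha\le3/5$ and normal if $\alpha\ge3/4$. These ranges contain the two cases for which Ref. [5] simulated the hump, $\alpha=0.3$ and $\alpha=0.8$. Any change of sign is confined to $3/5<\alpha<3/4$, an interval that contains the Sonine value $1/\sqrt2$.

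The negative mode weight found in Ref. [5] also has an exact counterpart. A superposition of exponentials with positive weights satisfies $\phi''(0)\ge\phi'(0)^2$, by the Cauchy–Schwarz inequality. Equation (4) and the theorem show that the true relaxation function violates this for all $\alpha\le3/5$. No description with positive weights can then be exact, however many modes it contains.

The criterion involves only steady quantities. The mean loss per collision is the injected power divided by the collision rate. Comparing it with $(1-\alpha^2)T$ predicts the initial direction of the hump without performing the two-jump experiment.

The theorem concerns isotropic states and the onset of the hump at short waiting times. It does not establish that the hump keeps its sign at later times or for long waiting times, as the Sonine approximation predicts. Nor does it show that $\Delta$ has a single zero in the remaining interval. A time-dependent version of Eq. (10) would be a natural starting point for the first question, and sharper versions of the bounds in Sec. V would narrow the interval.
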